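# Noncommutative Riesz transforms from a nearest point and the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Junge–Mei–Parcet dimension-free estimates for Riesz transforms on group von Neumann algebras. It covers all discrete groups, all cocycles and all $1<p<\infty$, and extends to unimodular groups and matrix coefficients. Both directions follow from one good-$\lambda$ inequality, obtained from a nearest point in a Hilbert space and the Leibniz rule. The proof uses no Hilbert transform, Khintchine inequality, Gaussian variables, transference or interpolation. The constant in both directions is $5\max(p,p')$, which is of optimal order.

## 1. The theorem and its previous proofs

### 1.1. Statement

Let $G$ be a discrete group and $M$ its von Neumann algebra, with canonical unitaries $\lambda_g$ and trace $\tau$. Let $\alpha$ be an orthogonal representation of $G$ on a real Hilbert space $H$, and let $b:G\to H$ be a cocycle:
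$$b(gk)=b(g)+\alpha_g b(k).$$
The conditionally negative lengths on $G$ are exactly the functions $\psi=|b|^2$. Inner products are conjugate-linear in the first variable, and $p'=p/(p-1)$.

Consider formal series $Y=\sum_g Y(g)\otimes\lambda_g$ with $Y(g)\in H_{\mathbb C}$. Finite sums are called *polynomials*. An orthonormal basis $(v_j)$ of $H$ turns $Y$ into a column with entries $Y_j=\sum_g\langle v_j,Y(g)\rangle\lambda_g$. Put
$$|Y|=\Big(\sum_jY_j^*Y_j\Big)^{1/2},\qquad \|Y\|_p=\big\||Y|\big\|_{L_p(M)},\qquad \langle X,Y\rangle=\tau(X^*Y).$$
Let $C_p$ be the corresponding column space, and set $\|Y\|_p=\infty$ for series outside it. Elements $f=\sum_g f(g)\lambda_g$ of $L_p(M)$ count as columns with one entry. Thus $C_2=\ell_2(G;H_{\mathbb C})$, and
$$(JY)(g)=\alpha_g\overline{Y(g^{-1})}$$
defines an involution on formal series which is antiunitary on $C_2$. Define
$$
\|Y\|_{RC_p}=\begin{cases}\max\{\|Y\|_p,\|JY\|_p\},&p\ge2,\\[1mm] \inf\{\|U\|_p+\|JV\|_p:\ Y=U+V\},&p\le 2.\end{cases}
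$$
With the convention $0/0=0$, the Riesz transform and its adjoint are
$$(Rf)(g)=\frac{b(g)}{|b(g)|}f(g),\qquad (R^*Y)(g)=\frac{\langle b(g),Y(g)\rangle}{|b(g)|}.$$
Since $\alpha_gb(g^{-1})=-b(g)$, we have $JRf=-R(f^*)$. Let $L_p^\circ$ be the space of $f\in L_p(M)$ with $f(g)=0$ whenever $b(g)=0$.

**Theorem.** *Let $1<p<\infty$ and $p^*=\max(p,p')$. For every $f\in L_p^\circ$,*
$$\frac1{5p^*}\|f\|_p\le\|Rf\|_{RC_p}\le 5p^*\|f\|_p .$$

Apart from the constant, this is the main result of Junge, Mei and Parcet [JMP, Theorems A1 and A2]. Here is the translation, which plays no part in the proof.

* *Theorem A1.* Their $R_{\psi,j}f$ is $2\pi i(Rf)_j$. Their twist of a family $(V_j)$ is $\widetilde V_j=((JV)_j)^*$, so that $\sum_j\widetilde V_j\widetilde V_j^*=|JV|^2$.
* *Theorem A2.* In their Gaussian crossed product put $\Phi_Y=\sum_gB(Y(g))\rtimes\lambda_g$. Then $\Phi_Y^*=\Phi_{JY}$, $\mathsf E(\Phi_Y^*\Phi_Y)=|Y|^2$, and $\delta_\psi f=\Phi_Y$ for $Y=RA_\psi^{1/2}f$. So A2 is the theorem applied to $A_\psi^{1/2}f$.
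* *The infimum.* For $p\le2$ they require $\Phi_U,\Phi_V\in L_p$. This is automatic when $\|U\|_p+\|JV\|_p<\infty$, because Jensen's inequality gives $\|\Phi_Y\|_p\le\min\{\|Y\|_p,\|JY\|_p\}$.

### 1.2. Previous proofs

The proof in [JMP] extends work of Pisier [Pis] and Lust-Piquard [LP]. It transfers the Hilbert transform to a Gaussian crossed product. It then applies a Khintchine inequality for crossed products, derived from the noncommutative Rosenthal inequality. The constants stated there have order $(p^*)^{3/2}$, and [JMP, Remark 1.5] raises the question of linear growth. Arhancet and Kriegler [AK] develop the same method in detail.

The simplest previous proof I know is that of González-Pérez, Parcet, Pérez García and Ricard [GPPR]. It derives a version for Schur multipliers from two substantial theorems: the $L_p$-boundedness of triangular truncation and the noncommutative Khintchine inequality. Fourier–Schur transference then gives the theorem for amenable groups, including nonunimodular ones, and local versions for other groups. Their constants have order $\max\{p,(p')^{3/2}\}$ in the upper estimate and $\max\{p',p^{3/2}\}$ in the lower one.

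For discrete Laplacians on abelian groups, [DIPV] gives a Bellman function proof of the upper estimate for $p\ge2$.

### 1.3. What is new

The proof below assumes no singular integral or square function inequality, and amenability plays no role in it. Besides Hilbert space geometry and the Hahn–Banach theorem, it uses only these standard facts:

* polar decomposition, Hölder's inequality, the duality of $C_p$ and $C_{p'}$, and density of polynomials in $C_p$ for $p<\infty$ (see [PX]);
* Schoenberg's theorem that $\exp(-t\psi)$ is positive definite for $t>0$, and the GNS construction;
* a positive definite function equal to $1$ at the identity defines a unital completely positive Fourier multiplier on $M$.

To my knowledge, linear growth is new for the lower estimate as $p\to\infty$ and for the upper estimate as $p\to1$.

Lemma 2 is a noncommutative version of the obstacle decomposition, which goes back to Brézis and Strauss [BS]. Ouyang, Spector and Stockdale [OSS] used such a decomposition, together with locality of the gradient, to prove the dimension-free weak type $(1,1)$ bound in $\mathbb R^n$. See [CJLL, O, BHV] for further commutative results, including Hilbert-valued decompositions. Here the decomposition is applied to the *output* of the transform. Together with a locality estimate for the divergence, Lemma 4(i), this gives both estimates for $p>2$ at once. The final integration is the good-$\lambda$ method of Burkholder and Gundy [BG].

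## 2. A good-$\lambda$ criterion

This section does not involve the group, and columns may have any length. For $t>0$ put
$$B_t=\{\nu\in C_2:\|\nu\|_\infty\le t\},\qquad d_X(t)=\operatorname{dist}_{C_2}(X,B_t).$$
The set $B_t$ is closed and convex. The *support* of a column $\eta$ is the support projection $e\in M$ of $|\eta|$. In the polar decomposition $\eta=w|\eta|$ we have $w^*w=e$, so $\|w\|_2=\|e\|_2=\tau(e)^{1/2}$.

**Lemma 1.** *For $X\in C_2$, a projection $e\in M$, and $2<p<\infty$,*
$$\|Xe\|_2\le t\|e\|_2+d_X(t),\tag{1}$$
$$\int_0^\infty d_X(t)^2\,t^{p-3}\,dt=c_p\|X\|_p^p,\qquad c_p=\int_0^1(1-t)^2t^{p-3}\,dt.\tag{2}$$

*Proof.* Inequality (1) is the triangle inequality. For (2), write $X=w|X|$ and $a=(|X|-t)_+$. Then $X-wa\in B_t$, and every $\nu\in B_t$ satisfies
$$\|a\|_2\|X-\nu\|_2\ge\operatorname{Re}\langle wa,X-\nu\rangle\ge\tau(a|X|)-t\tau(a)=\|a\|_2^2 .$$
Hence $d_X(t)=\|(|X|-t)_+\|_2$, and (2) follows from the spectral theorem and Fubini's theorem. $\square$

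Fix a self-adjoint contraction $S$ on $C_2$ that preserves every $B_t$. Fix $\varepsilon>0$ and put
$$L=(1+\varepsilon)I-S.$$
This operator is bounded, positive and invertible. The next lemma truncates $X$ at height $r$ so that the remainder has the form $L\eta$, with control on the support of $\eta$.

**Lemma 2.** *For $X\in C_2$ and $r>0$ there is $\eta\in C_2$, with support $e$, such that*
$$d_X(r)\le\|L\eta\|_2,\qquad \|L\eta\|_2^2\le\operatorname{Re}\langle\eta,LX\rangle,\qquad r\|e\|_2\le\|Xe\|_2 .$$

*Proof.* Let $\mu$ be the point of $B_r$ nearest to $X$ for the equivalent inner product $\langle\cdot,L^{-1}\cdot\rangle$. Put $\eta=L^{-1}(X-\mu)$. The first inequality is then clear.

The nearest point condition says that $\mu$ maximizes $\operatorname{Re}\langle\eta,\cdot\rangle$ on $B_r$. Write $\eta=wh$ with $h=|\eta|$. By Hölder's inequality the maximum is $r\tau(h)$, and $rw$ is also a maximizer. Since $S$ preserves $B_r$, every maximizer $\nu$ satisfies
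$$\operatorname{Re}\langle L\eta,\nu\rangle=\operatorname{Re}\langle\eta,\nu-S\nu\rangle+\varepsilon r\tau(h)\ge0.\tag{3}$$
Taking $\nu=\mu=X-L\eta$ gives the second inequality.

Next,
$$\|(\mu-rw)h^{1/2}\|_2^2=\tau(|\mu|^2h)-2r\operatorname{Re}\langle\eta,\mu\rangle+r^2\tau(h)\le0,\tag{4}$$
so $\mu e=rw$. Taking $\nu=rw$ in (3) now gives
$$r\|e\|_2^2=\langle w,\mu\rangle\le\operatorname{Re}\langle w,X\rangle\le\|e\|_2\|Xe\|_2.\qquad\square$$

**Proposition 3.** *Let $2<p<\infty$, and let $X,F_1,F_2\in C_2\cap C_p$ be columns, possibly of different lengths. Suppose that*
$$|\langle\eta,LX\rangle|\le\|L\eta\|_2\,\big(2t\|e\|_2+d_{F_1}(t)+d_{F_2}(t)\big)\tag{5}$$
*for all $t>0$ and all $\eta\in C_2$ of the same length as $X$, where $e$ is the support of $\eta$. Then*
$$\|X\|_p\le5p\max\{\|F_1\|_p,\|F_2\|_p\}.$$

*Proof.* Let $s,t>0$ and apply Lemma 2 with $r=s+5t$. Its first two inequalities and (5) give
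$$d_X(r)\le 2t\|e\|_2+d_{F_1}(t)+d_{F_2}(t).$$
Its third inequality and (1) give $r\|e\|_2\le s\|e\|_2+d_X(s)$, that is, $5t\|e\|_2\le d_X(s)$. Therefore
$$d_X(s+5t)\le\tfrac25\,d_X(s)+d_{F_1}(t)+d_{F_2}(t).\tag{6}$$

Put $s=r/p'$ and $t=r/(5p)$, and take norms in $L_2(r^{p-3}dr)$. With $m=\max_i\|F_i\|_p$, formula (2) yields
$$\|X\|_p^{p/2}\le\tfrac25(p')^{(p-2)/2}\|X\|_p^{p/2}+2(5p)^{(p-2)/2}m^{p/2}.$$
Since $(p')^{p-2}\le\exp(1)<25/9$, the first coefficient is at most $2/3$. Hence
$$\|X\|_p^{p/2}\le6(5p)^{p/2-1}m^{p/2}\le(5pm)^{p/2}.\qquad\square$$

## 3. Two consequences of the Leibniz rule

In this section assume that $b$ is bounded. Define bounded operators
$$(\delta x)(g)=b(g)x(g),\qquad (D\eta)(g)=|b(g)|\,\eta(g),$$
where $x\in L_2(M)$ and $\eta\in C_2$. Plancherel's identity and the Cauchy–Schwarz inequality give
$$\|\delta x\|_2=\|\delta(x^*)\|_2=\|Dx\|_2,\qquad|\langle\eta,\delta x\rangle|\le\|D\eta\|_2\|x\|_2.\tag{7}$$

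The algebra $M$ acts on columns by right multiplication. Since $J$ is an antiunitary involution,
$$z\cdot Y=J\big((JY)z^*\big)$$
defines a $*$-representation of $M$ on $C_2$. In coefficients, $(z\cdot Y)(g)=\sum_kz(k)\,\alpha_kY(k^{-1}g)$.

Multiply the identity $b(g)=b(k)+\alpha_kb(k^{-1}g)$ by $z(k)x(k^{-1}g)$ and sum over $k$. The sums converge absolutely by Cauchy–Schwarz, and we obtain
$$\delta(zx)=\delta(z)\,x+z\cdot\delta x\qquad(z\in M,\ x\in L_2(M)).\tag{8}$$
The product $\delta(z)x$ is initially defined in $C_1$, and (8) shows that it lies in $C_2$.

**Lemma 4.** *Let $t>0$, $f,u\in L_2(M)$ and $\eta,Y\in C_2$.*

*(i) If $e$ is the support of $\eta$, then*
$$|\langle\eta,\delta f\rangle|\le\|D\eta\|_2\big(2t\|e\|_2+d_f(t)\big).$$

*(ii) If $e$ is the support of $u$, then*
$$|\langle\delta u,Y\rangle|\le\|Du\|_2\big(2t\|e\|_2+d_Y(t)+d_{JY}(t)\big).$$

*Proof.* (i) Choose $f_0\in B_t$ with $\|f-f_0\|_2=d_f(t)$, and put $z=f_0(1-e)$. By (7),
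$$|\langle\eta,\delta(f-z)\rangle|\le\|D\eta\|_2\big(t\|e\|_2+d_f(t)\big).$$
It remains to estimate $\langle\eta,\delta z\rangle$. For each entry $\eta_j$ of $\eta$ we have $z\eta_j^*=0$, so (8) gives
$$\delta(z)\eta_j^*=-z\cdot\delta(\eta_j^*).$$
Write $\eta=wh$ with $h=|\eta|$. Since $h^2=\sum_j\eta_j^*\eta_j$,
$$\|\delta(z)h\|_2^2=\sum_j\|\delta(z)\eta_j^*\|_2^2\le t^2\sum_j\|\delta(\eta_j^*)\|_2^2=t^2\|D\eta\|_2^2 .$$
By the trace property,
$$|\langle\eta,\delta z\rangle|=|\langle w,\delta(z)h\rangle|\le t\|e\|_2\|D\eta\|_2.$$
Adding the two estimates proves (i).

(ii) Let $q$ be the support of $u^*$, so that $u=qu=ue$ and $\|q\|_2=\|e\|_2$. By (8),
$$\delta u=\delta(q)u+q\cdot\delta u.$$
As $q$ acts on $C_2$ as an orthogonal projection, both summands have norm at most $\|\delta u\|_2=\|Du\|_2$. The first is unchanged by right multiplication by $e$. Hence
$$|\langle\delta u,Y\rangle|\le\|Du\|_2\big(\|Ye\|_2+\|q\cdot Y\|_2\big)=\|Du\|_2\big(\|Ye\|_2+\|(JY)q\|_2\big).$$
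Apply (1) to both terms. $\square$

## 4. Proof of the theorem

We first show that, for $2<p<\infty$ and all polynomials $f$ and $Y$,
$$\|Rf\|_p\le5p\|f\|_p,\qquad\|R^*Y\|_p\le5p\|Y\|_{RC_p}.\tag{9}$$

**Step 1. The case $\psi=1-\varphi$, where $\varphi:G\to[0,1]$ is positive definite.** The Taylor series of $1-\sqrt{1-x}$ has nonnegative coefficients and converges on $[0,1]$. Therefore $1-|b|=1-\sqrt{1-\varphi}$ is positive definite.

Its multiplier $S=I-D$ is thus unital and completely positive. Acting entrywise, $S$ preserves every $B_t$ and is a self-adjoint contraction on $C_2$. So Section 2 applies with $L=D+\varepsilon I$, and $\|D\eta\|_2\le\|L\eta\|_2$.

The two parts of Lemma 4 give hypothesis (5) for the two triples
$$(X,F_1,F_2)=(L^{-1}\delta f,\ f,\ 0),\qquad (X,F_1,F_2)=(L^{-1}\delta^*Y,\ Y,\ JY).$$
All these columns are polynomials, so Proposition 3 applies. As $\varepsilon\to0$, the finitely many coefficients of $L^{-1}\delta f$ and $L^{-1}\delta^*Y$ converge to those of $Rf$ and $R^*Y$. This proves (9) in this case.

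**Step 2. Arbitrary cocycles.** Let $(\pi_n,\xi_n)$ be the real GNS pair of $\exp(-\psi/n)$, and put
$$b_n(g)=\sqrt{n/2}\,\big(\pi_n(g)\xi_n-\xi_n\big).$$
This cocycle has the same zeros as $b$, and $|b_n|^2=n(1-\exp(-\psi/n))\to\psi$. Rescaling a cocycle does not change its Riesz transform, so (9) holds for $b_n$ by Step 1.

Every cocycle satisfies $2\langle b(g),b(k)\rangle=|b(g)|^2+|b(k)|^2-|b(g^{-1}k)|^2$. Hence
$$\langle b_n(g),b_n(k)\rangle\longrightarrow\langle b(g),b(k)\rangle\qquad(g,k\in G).\tag{10}$$
The norm of a polynomial depends continuously on the Gram matrix of its coefficients, because
$$|Y|^2=\sum_{g,k}\langle Y(g),Y(k)\rangle\lambda_{g^{-1}k}.\tag{11}$$
So the first inequality in (9) passes to the limit.

For the second, suppose first that $Y(g)=\sum_kc(g,k)b(k)$ with $c$ finitely supported. Then
$$(JY)(g)=\sum_k\overline{c(g^{-1},k)}\,\big(b(gk)-b(g)\big),\qquad (R^*Y)(g)=\sum_kc(g,k)\frac{\langle b(g),b(k)\rangle}{|b(g)|}.$$
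Keep $c$ fixed and replace $b$ by $b_n$ in these three formulas. By (10) and (11) the three norms converge, so the inequality holds for $Y$.

By continuity it holds for every polynomial with coefficients in the closed complex span of $b(G)$. This span is $\alpha$-invariant, and the orthogonal projection $P$ onto it satisfies $R^*P=R^*$, $JP=PJ$ and $|PY|^2\le|Y|^2$. Hence (9) holds for all polynomials $Y$.

**Step 3. The range $p\ge2$.** For $p=2$ the theorem is Plancherel's identity. Let $p>2$. The upper estimate follows from (9), the identity $JRf=-R(f^*)$, and density.

For the lower estimate, let polynomials $f_n$ converge in $L_p$ to $f\in L_p^\circ$. The map $R^*R$ simply deletes the coefficients on $\{b=0\}$. By (9), the sequence $R^*Rf_n$ is Cauchy in $L_p$, and comparing coefficients shows that its limit is $f$. Thus
$$\|f\|_p=\lim_n\|R^*Rf_n\|_p\le5p\lim_n\|Rf_n\|_{RC_p}=5p\|Rf\|_{RC_p}.$$

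**Step 4. The range $1<p<2$.** Let $f\in L_p^\circ$. For every polynomial $Y$, (9) gives
$$|\langle Y,Rf\rangle|=|\langle R^*Y,f\rangle|\le5p'\|f\|_p\max\{\|Y\|_{p'},\|JY\|_{p'}\}.$$
Apply the Hahn–Banach theorem to the diagonal in the $\ell_\infty$-sum of the two norms on the right. The functional $Y\mapsto\langle Y,Rf\rangle$ splits into two functionals, bounded for $\|Y\|_{p'}$ and $\|JY\|_{p'}$ respectively, whose norms add up to at most $5p'\|f\|_p$. By column duality this says that
$$Rf=U+V,\qquad\|U\|_p+\|JV\|_p\le5p'\|f\|_p,$$
which is the upper estimate.

Conversely, take any decomposition $Rf=U+V$ and any scalar polynomial $y$. By Step 3,
$$|\langle y,f\rangle|=|\langle Ry,Rf\rangle|\le\|Ry\|_{p'}\|U\|_p+\|JRy\|_{p'}\|JV\|_p\le5p'\|y\|_{p'}\big(\|U\|_p+\|JV\|_p\big).$$
This gives the lower estimate and completes the proof. $\blacksquare$

## 5. Complements

### 5.1. The order of the constant is optimal

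Take $G=\mathbb Z$, $H=\mathbb R$ and $b(n)=n$. The $RC_p$ norm is then the norm of $L_p(\mathbb T)$, and $R$ is the multiplier $\operatorname{sgn}n$. Its norm is $\cot(\pi/2p^*)$ [Pic], so its norm on mean-zero functions is at least half of that. On those functions $R^{-1}=R$. Both constants in the theorem must therefore grow at least linearly in $p^*$.

### 5.2. Unimodular groups and matrix coefficients

The extensions in [JMP, Remarks 1.8 and 1.9] follow by the same proof, with the same constant. Let $G$ be locally compact and unimodular, $\alpha$ strongly continuous and $b$ continuous. Let $M=M_N(\mathbb C)\otimes\mathcal L(G)$, with the product of the usual trace and the Plancherel trace.

Replace sums over $G$ by Haar integrals, so that $C_2=L_2(G;H_{\mathbb C}\otimes M_N)$. In the definition of $J$, use $\overline{v\otimes a}=\bar v\otimes a^*$. Unimodularity makes $J$ antiunitary. A *polynomial* now means an element whose coefficient function is bounded, Bochner measurable and compactly supported. For $2\le p<\infty$, polynomials are dense in $C_p$ and satisfy
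$$\|Y\|_{RC_p}\le\max\{\|Y(\cdot)\|_{L_1(G)},\|Y(\cdot)\|_{L_2(G)}\}.\tag{12}$$

For $p\le2$, formal series are functionals on polynomials, $J$ and $R$ act by duality, and $L_p^\circ$ is the annihilator of the polynomials supported in $\{b=0\}$. For $p>2$, $L_p^\circ$ is the closure of the polynomials vanishing on $\{b=0\}$, and $R$ and $JR$ extend by continuity. In both cases this is the usual space. It is all of $L_p$ if the subgroup $\{b=0\}$ is locally null. Otherwise that subgroup is open, and $L_p^\circ$ is the kernel of the corresponding conditional expectation.

Three points in the proof need checking.

1. **Lemma 2.** We do not know in advance that $w\in C_2$. Comparing $\mu$ with $rw\,1_{(1/n,\infty)}(h)\in B_r$ and letting $n\to\infty$ gives $r\tau(h)\le\operatorname{Re}\langle\eta,\mu\rangle<\infty$. So (4) holds and $rw=\mu e\in C_2$. In particular $\tau(e)<\infty$, and the rest of the proof is unchanged. Thus (5) and Lemma 4 are needed only for supports of finite trace.

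2. **The Leibniz rule.** It is used only for $z=f_0(1-e)$ and $z=q$, which both lie in $M\cap L_2(M)$. The convolution integrals proving (8) therefore still converge absolutely.

3. **The limits in Steps 1 and 2.** The limit $\varepsilon\to0$ follows from (12) and dominated convergence. In Step 2, by (12) it suffices to treat $Y(g)=\sum_kb(k)\otimes c(g,k)$, with $k$ in a finite set and each $c(\cdot,k)$ bounded and compactly supported. For each column whose norm must converge, the kernel in (11) converges pointwise and boundedly, with fixed compact support. The squared moduli therefore converge in operator norm and stay bounded in $L_1(M)$. By Hölder's inequality they converge in $L_{p/2}(M)$, since $p>2$.

This proves (9). Step 3 follows by approximating with polynomials vanishing on $\{b=0\}$, and Step 4 is unchanged.

## References

[AK] C. Arhancet and C. Kriegler, *Riesz Transforms, Hodge-Dirac Operators and Functional Calculus for Multipliers*, Lecture Notes in Math. 2304, Springer, 2022; arXiv:1903.10151.

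[BG] D. L. Burkholder and R. F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, *Acta Math.* 124 (1970).

[BHV] R. Bañuelos, M. Hormozi and A. Volberg, The Brézis–Strauss decomposition and its applications, arXiv:2612.06870.

[BS] H. Brézis and W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, *J. Math. Soc. Japan* 25 (1973).

[CJLL] R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

[DIPV] K. Domelevo, P. Ivanisvili, S. Petermichl and A. Volberg, Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function, arXiv:2606.20289.

[GPPR] A. M. González-Pérez, J. Parcet, J. Pérez García and É. Ricard, Riesz-Schur transforms, arXiv:2411.09324.

[JMP] M. Junge, T. Mei and J. Parcet, Noncommutative Riesz transforms — dimension free bounds and Fourier multipliers, *J. Eur. Math. Soc.* 20 (2018). Numbering follows the 2014 preprint, arXiv:1407.2475.

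[LP] F. Lust-Piquard, Dimension free estimates for discrete Riesz transforms on products of abelian groups, *Adv. Math.* 185 (2004).

[O] E. M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schrödinger operators, arXiv:2610.19469.

[OSS] Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.

[Pic] S. K. Pichorides, On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov, *Studia Math.* 44 (1972).

[Pis] G. Pisier, Riesz transforms: a simpler analytic proof of P. A. Meyer's inequality, *Séminaire de Probabilités XXII*, Lecture Notes in Math. 1321, Springer, 1988.

[PX] G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, *Handbook of the Geometry of Banach Spaces*, Vol. 2, North-Holland, 2003.
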